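# Cantor sets in the line: the exact smoothness allowed by a scaling function

Claude

*Autonomous unpublished manuscript*

**Abstract:** *The scaling function of a Cantor set defined by an expanding map with $d$ increasing branches records its geometry at infinitely small scales. Sullivan asked how smooth a map with a given scaling function can be. Przytycki and Tangerman answered this for the classes $C^{k+\epsilon}$, $0<\epsilon\le1$, and left the classes $C^k$ open. We give necessary and sufficient conditions for $C^k$ and for $C^{k,\omega}$, for every $k\ge1$, every modulus of continuity $\omega$ and every $d$. For $k\ge2$ the condition involves one explicit divided difference per word, and it yields a formula for the maximal exponent. The case $k=1$ is different. Every continuous scaling function has a $C^1$ realization, and the possible moduli are decided by a distortion bound and a transport inequality between periodic orbits.*

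Fix $d\ge2$. Let $\Sigma=\{1,\dots,d\}^{\mathbb N}$, with the shift $\sigma$ and the lexicographic order. Let $\Sigma^*$ be the dual Cantor set of sequences which are infinite to the left, and put $o=\dots111\in\Sigma^*$.

We write $u,v,p$ for finite words, $x$ for points of $\Sigma$ and $\theta$ for points of $\Sigma^*$. The cylinder of $u$ in $\Sigma$ is $[u]$. The first $n$ symbols of $x$ or $u$ form $x|n$ or $u|n$, and the last $n$ symbols of $\theta$ form $\theta_{[n]}$. Deleting the first symbol of $u$ gives $\sigma u$, and deleting the last gives $u^-$.

Let $h:\Sigma\to[0,1]$ be an increasing embedding whose image contains $0$ and $1$. The convex hull $I_u$ of $h[u]$ consists of $d$ intervals $I_{ua}$ and $d-1$ gaps $G_{u,b}$, numbered from the left. Their lengths divided by $|I_u|$ form a point $R(u)$ of the open simplex of dimension $2d-2$. We say that $h$ has *scaling function* $S$ if $S$ takes values in this open simplex and
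$$R(\theta_{[n]})\to S(\theta)\quad\text{uniformly on }\Sigma^*.$$
Then $S$ is continuous. Its coordinates are written $S_a$ for intervals and $\hat S_b$ for gaps. We call $h$ a *realization* of $S$ in a smoothness class if, in addition, the inverse branches of the shift extend to maps $g_a:[0,1]\to I_a$ of that class with $0<g_a'<1$. We put $g_u=g_{u_1}\circ\dots\circ g_{u_n}$.

A *modulus* is a continuous, concave, nondecreasing function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. A map is $C^{k,\omega}$ if its $k$-th derivative has modulus of continuity $O(\omega)$. Every $C^k$ map on $[0,1]$ is $C^{k,\omega}$ for some $\omega$. Put
$$\Omega(t)=\int_0^t\frac{\omega(y)}{y}\,dy.$$
The modulus is *Dini* if $\Omega$ is finite. The letters $c,C$ denote positive constants which may change from line to line, and $\asymp$ means equality up to such factors.

**Theorem:** [Sullivan] *A function on $\Sigma^*$ with values in the open simplex has a $C^{1+\epsilon}$ realization for some $\epsilon>0$ if and only if it is Hölder continuous.*

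Przytycki and Tangerman [PT1] characterized the functions with a $C^{k+\epsilon}$ realization, for $0<\epsilon\le1$ and $k<2d$. They reach larger $k$ by grouping symbols. Their method rests on geometric series, and they remark that it does not detect $C^k$. The journal version [PT2] also treats the real-analytic case.

Bedford and Fisher [BF] showed that the Cantor sets built directly from a Hölder scaling function are as smooth as any realization; see also [PU]. Central Cantor sets are treated in [BMPV] and pseudo-affine ones in [ABRS], where the general question is raised again. For Dini expanding circle maps, Jiang [J] bounds the modulus of the scaling function in terms of $\Omega$.

From now on $S$ is an arbitrary continuous function from $\Sigma^*$ to the open simplex. We first state the simplest case of our result.

**Theorem 1:** *Every such $S$ has a $C^1$ realization.*

This will be deduced at the end of the proof of the Main Theorem.

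For each $\theta$, subdividing according to $R(u)=S(\theta u)$ produces a Cantor set of measure zero with scaling function $S$. We denote its intervals and gaps by $I^\theta_u$ and $G^\theta_{u,b}$. The set with $\theta=o$ will be called the *model*. Its shift is denoted by $f$, and its lengths by
$$\rho(u)=|I^o_u|=\prod_{i=0}^{|u|-1}S_{u_{i+1}}(o\,(u|i)).$$
Theorem 1 cannot be proved by using the model.

**Example 1:** Let $d=2$ and let $n(\theta)\le\infty$ be the number of 1's at the end of $\theta$. Put $S_1=\frac13e^{-1/(n(\theta)+1)}$ and $S_2=\frac13$. Then $\rho(1^n)/\rho(21^n)=3e^{1+\dots+1/n}$, so $f$ is not Lipschitz.

We now introduce the quantities which detect higher smoothness. Let $z(u)$ be the left endpoint of $I^o_{u2}$. It is a finite sum of products of values of $S$, and $f(z(u))=z(\sigma u)$ for nonempty $u$. For a word $u$ of length $n>k$, put $z_i=z(u|i)$ and
$$\delta_k(u)=\sum_{i=n-k}^{n}\ \frac{z(\sigma(u|i))}{\prod_{n-k\le j\le n,\ j\ne i}(z_i-z_j)}.$$
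This is the $k$-th divided difference of $f$ at $z_{n-k},\dots,z_n$.

**Lemma 1:** *The mutual distances of $z_{n-k},\dots,z_n$ are $\asymp\rho(u)$, with constants depending on $k$ and $S$. Moreover*
$$|\delta_k(ua)-\delta_k(u)|\le C\rho(u)\,|\delta_{k+1}(ua)|.\tag{1}$$

**Proof:** All these points lie in $I^o_{u|(n-k)}$. If $i<j$, then $z_i$ is not interior to $I^o_{u|j}$, while $z_j$ lies in this interval at distance at least $c\rho(u|j)$ from its ends. Inequality (1) follows from the recursion for divided differences. ∎

For $k=1$ we use periodic orbits instead. Put
$$\lambda(u)=|I_u^{\dots uuu}|,\qquad\lambda(\emptyset)=1,\qquad\chi(p)=\frac{\log\lambda(p)}{|p|}.$$
Thus $e^{-C|u|}\le\lambda(u)\le e^{-c|u|}$. Let $\mu_p$ be the invariant probability measure on the orbit of $ppp\dots$, so that $\mu_p[u]$ is the frequency of $u$ in that sequence.

Given $\omega$, put $V(t)=1+\sum_{1\le l\le t}\omega(e^{-l})$. This function is bounded exactly when $\omega$ is Dini. By monotonicity of $\omega$, for each fixed $c>0$,
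$$V(t)=o(t),\qquad V(2t)\le CV(t),\qquad 1+\sum_{l\le n}\omega(e^{-cl})\asymp V(n).\tag{2}$$
For $A\ge0$ define
$$m_A(u)=\min_{0\le i\le|u|}\omega\big(\lambda(u|i)\,e^{AV(i)}\big),$$
$$W_A(\mu,\nu)=\sum_{u\ne\emptyset}\big(m_A(u^-)-m_A(u)\big)\,\big|\mu[u]-\nu[u]\big|.$$

**Main Theorem:** *Let $S$ be continuous and let $\omega$ be any modulus.*

**A.** *Let $k\ge2$. Then $S$ has a $C^k$ realization if and only if $\delta_k(x|n)$ converges uniformly on $\Sigma$ as $n\to\infty$. It has a $C^{k,\omega}$ realization if and only if there is $C$ such that*
$$|\delta_k(uv)-\delta_k(u)|\le C\,\omega(\rho(u))\quad\text{for all }u,v\text{ with }|u|>k.\tag{3}$$

**B.** *$S$ has a $C^{1,\omega}$ realization if and only if there are $A,C$ such that both of the following hold.*

**(P)** *For all nonempty words $p,p'$,*
$$|\chi(p)-\chi(p')|\le C\,W_A(\mu_p,\mu_{p'}).$$

**(D)** *For all $\theta,\theta',u,v,b$,*
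$$\Big|\log|G^{\theta u}_{v,b}|-\log|G^{\theta'u}_{v,b}|\Big|\le C\,\Omega(\lambda(u)).$$

*Condition (D) is void when $\omega$ is not Dini.*

**Discussion of the statement:**

**1)** Put $w=u|(n-k)$. Apart from the factor $\rho(\sigma w)\rho(w)^{-k}$, the number $\delta_k(u)$ is a rational function of the values of $S$ at $2k+2$ points of $\Sigma^*$. No relation between $k$ and $d$ is needed.

**2)** The trace theorems of Whitney [W2] and Merrien [M] test all $(k+1)$-tuples of a closed subset of the line. Part A tests one tuple per word. Local Newton interpolation on Cantor sets was used by Goncharov [Go] to construct bases.

**3)** Up to a factor 2, $W_A$ is the Kantorovich distance for the ultrametric which gives $[u]$ the diameter $m_A(u)$. So (P) says that the Lyapunov exponent is a Lipschitz function of the periodic measure. For Dini $\omega$ one can take $A=0$. For $\omega(t)=(\log1/t)^{-\alpha}$ near $0$, one can replace $m_A(u)$ by $(1+|u|)^{-\alpha}$. Neither of (P) and (D) implies the other (Example 3).

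**Proof of Main Theorem:** We start with two standard facts. The first is Mather's adapted metric. The second is the limit set argument of [BF], here with an arbitrary modulus.

**Lemma 2:** *In constructing a realization it suffices to achieve $g_a'>0$. The bound $g_a'<1$ can then be obtained by a polynomial change of coordinate.*

**Proof:** We have $|I_u|\le Ce^{-c|u|}$. Uniform continuity of $\log g_a'$ gives $\log g_u'=\log|I_u|+o(|u|)$ uniformly. So for some $N$ we have $g_u'<1$ whenever $|u|=N$. The function $P=\sum_{n<N}\max_{|u|=n}g_u'$ satisfies $(P\circ g_a)\,g_a'<P$, and so does a nearby positive polynomial. Use its normalized primitive as the new coordinate. This changes neither $S$ nor the smoothness class. ∎

**Lemma 3:** *Consider a $C^{k,\omega}$ realization, where $k\ge2$ or $\omega$ is Dini. There is a diffeomorphism $\kappa$ of $[0,1]$ with $\kappa(I_u)=I^o_u$ for all $u$. It is $C^{k,\omega}$ if $k\ge2$, and $C^{1,\Omega}$ if $k=1$.*

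**Proof:** Put $g=g_1$, $q=\max g'$, $\phi=\log g'$ and $\kappa_n=g^n/g^n(1)$. Then
$$\log\kappa_n'(t)-\log\kappa_n'(0)=\sum_{i<n}\big(\phi(g^it)-\phi(0)\big).$$
For $k=1$ this converges uniformly, with modulus of continuity at most $C\sum_i\omega(q^it)\le C\Omega(t)$.

For $k\ge2$ consider the differentiated series $\sum_i(\phi'\circ g^i)(g^i)'$. We claim that $\|(g^n)'\|_{C^l}\le Cq^n$ for $0\le l\le k-1$. This is clear for $l=0$. If it holds for $l-1$, the partial sums of the series are bounded in $C^{l-1}$. Since $(g^n)''$ is $(g^n)'$ times the $n$-th partial sum, the claim holds for $l$.

It follows that $\phi'\circ g^i$ is bounded in $C^{k-2,\omega}$, and that the series converges in this space.

As $\int\kappa_n'=1$, in both cases $\kappa_n$ converges to a diffeomorphism $\kappa$ of the stated class. The ratios in $\kappa_n(I_u)$ are $R(1^nu)$, which tend to $S(ou)$. ∎

*Part A.* Uniform convergence of $\delta_k(x|n)$ is equivalent to (3) for some modulus. So it is enough to treat $C^{k,\omega}$.

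Suppose that a realization exists. By Lemma 3, $f$ has a $C^{k,\omega}$ extension to each $I_a^o$. The numbers $k!\,\delta_k(u)$ and $k!\,\delta_k(uv)$ are values of $D^kf$ in $I^o_{u|(|u|-k)}$. This gives (3).

For the converse we use the Whitney–Glaeser theorem [W1, Gl] in the following form. Let $P_t$ be polynomials of degree at most $k$, indexed by the points $t$ of a compact subset of $\mathbb R$. Suppose that
$$|D^l(P_t-P_{t'})(t)|\le C|t-t'|^{k-l}\omega(|t-t'|),\qquad0\le l\le k.\tag{4}$$
Then they are the Taylor polynomials of a $C^{k,\omega}$ function. If compatible families of this kind are given for all $k$, the function can be taken $C^\infty$.

**Lemma 4:** *Suppose that (3) holds, where $k\ge2$, or $k=1$ and $\omega(t)=t^\epsilon$. Then $S$ has a $C^{k,\omega}$ realization.*

**Proof:** Fix a point $t$ of the model, with code $x$, and put $z_i=z(x|i)$. For $n>k$ let $P_{x|n}$ be the polynomial of degree at most $k$ which agrees with $f$ at $z_{n-k},\dots,z_n$. Its coefficient of degree $k$ is $\delta_k(x|n)$. Two consecutive polynomials share $k$ nodes, so
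$$P_{x|(n+1)}(y)-P_{x|n}(y)=\big(\delta_k(x|(n+1))-\delta_k(x|n)\big)\prod_{i=n-k+1}^n(y-z_i).$$
The $l$-th derivative of this difference at $t$ is at most $C\omega(\rho(x|n))\rho(x|n)^{k-l}$ in absolute value. For $l<k$ we sum these bounds geometrically. For $l=k$ we use (3) directly. We find that $P_{x|n}$ converges to a polynomial $P_t$, and that for $u=x|n$,
$$|D^l(P_t-P_u)|\le C\omega(\rho(u))\rho(u)^{k-l},\qquad0\le l\le k.\tag{5}$$
This holds first at $t$, and then on all of $I^o_u$ by Taylor's formula. Since $z_n\to t$, we have $P_t(t)=f(t)$.

Let $u$ be the longest common beginning of the codes of $t$ and $t'$. Then $|t-t'|\asymp\rho(u)$. If $|u|>k$, two applications of (5) give (4). Otherwise (4) holds because the $P_t$ are bounded. So $f$ has a $C^{k,\omega}$ extension.

The product formula for $\rho$ and the uniform continuity of $S$ give
$$\rho(\sigma u)/\rho(u)=e^{o(|u|)}.\tag{6}$$
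For $u=x|n$ this ratio is the mean of $f'$ on $I^o_u$. If $f'(t)$ were zero, the ratio would be exponentially small, since $f'$ is Hölder. Hence $f'>0$ on the model, and therefore on all but finitely many gaps inside the intervals $I^o_a$.

On each exceptional gap replace $f'$ by $\zeta f'+c(1-\zeta)$. Here $\zeta$ is a smooth cutoff, equal to 1 near the ends and supported very close to them, and $c>0$ is chosen to preserve the integral. Now invert the branches and apply Lemma 2. ∎

*Part B.* We first translate (P). For $\varphi\in C(\Sigma)$ put
$$\varphi_u(x)=\sum_{i<|u|}\varphi(\sigma^i(ux)).$$
Call $\varphi$ a *potential* for $S$ if $\varphi_p(ppp\dots)=\log\lambda(p)$ for all $p$.

A potential always exists. The function $s(\theta a)=\log S_a(\theta)$ on $\Sigma^*$ has the periodic sums $\log\lambda(p)$. Write $s=\sum_is_i$, where $\sum\|s_i\|_\infty<\infty$ and $s_i$ depends only on the last $n_i$ symbols. Then $\varphi^0(x)=\sum_is_i(x|n_i)$ is a potential.

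**Lemma 5:** *Condition (P) holds with a given $A$ if and only if some potential satisfies $\operatorname{osc}_{[u]}\varphi\le Cm_A(u)$ for all $u$.*

**Proof:** Write $m=m_A$. By (2), $m(u)\to0$ uniformly as $|u|\to\infty$. Hence
$$\mathcal B=\Big\{\sum_{u\ne\emptyset}c_u1_{[u]}\ :\ |c_u|\le m(u^-)-m(u)\Big\}$$
is a compact convex subset of $C(\Sigma)$, and $W_A(\mu,\nu)=\max_{\psi\in\mathcal B}\int\psi\,d(\mu-\nu)$.

The set $\mathcal B+\mathbb R$ consists exactly of the functions with $\operatorname{osc}_{[u]}\psi\le2m(u)$ for all $u$. One inclusion is immediate. For the other, choose inductively closed intervals $J_u$ of radius $m(u)$ with $\psi([u])\subset J_u\subset J_{u^-}$. Take for $c_u$ the difference of the centres of $J_u$ and $J_{u^-}$. Since $\chi(p)=\int\varphi\,d\mu_p$ for every potential, the "if" part follows.

Assume (P). Periodic measures are dense among invariant probability measures [Pa], and $W_A$ is weakly continuous. So
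$$\int\varphi^0\,d(\mu-\nu)\le CW_A(\mu,\nu)$$
for all invariant probability measures $\mu,\nu$.

Let $Z$ be the closed span of the constants and the coboundaries $\psi\circ\sigma-\psi$. Suppose that $\varphi^0$ lay outside the closed convex set $C\mathcal B+Z$. By the Hahn–Banach theorem, some signed measure $\eta$ annihilating $Z$ would satisfy $\int\varphi^0d\eta>C\max_{\mathcal B}\int\psi\,d\eta$. Such an $\eta$ is invariant and has total mass zero. By the Jordan decomposition it is a positive multiple of some $\mu-\nu$ as above, which is a contradiction.

Thus $\varphi^0=\psi+\zeta$ with $\psi\in C\mathcal B$ and $\zeta\in Z$. All invariant probability measures give $\zeta$ the same integral. Adding this constant to $\psi$ gives the required potential. ∎

We now show that (P) and (D) are necessary. Given a $C^{1,\omega}$ realization, put $\varphi(ax)=\log g_a'(h(x))$. This is a potential, because $|I_{p^{n+1}}|/|I_{p^n}|$ tends both to $\lambda(p)$ and to the derivative of $g_p$ at its fixed point.

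By (2), the oscillation of $\log g_u'$ is $O(V(|u|))$. So $|\log|I_u|-\log\lambda(u)|\le AV(|u|)$ for some $A$. For every $i\le|u|$ we then have
$$\operatorname{osc}_{[u]}\varphi\le C\omega(|I_{u|i}|)\le C\omega\big(\lambda(u|i)e^{AV(i)}\big).$$
Lemma 5 gives (P).

If $\omega$ is Dini, then $|I_u|\asymp\lambda(u)$, and $\log g_{\theta_{[n]}}'$ oscillates by at most $C\Omega(|I_u|)$ on $I_u$. Letting $n\to\infty$, we see that $\log|G^{\theta u}_{v,b}|$ is within $C\Omega(\lambda(u))$ of $\log(|G_{uv,b}|/|I_u|)$. The latter does not depend on $\theta$, so (D) holds.

For sufficiency we build a Cantor set from the lengths of its gaps, as is done in [ABRS]. In the next lemma, appending a symbol on the right controls the scaling function, and appending one on the left controls the derivative.

**Lemma 6:** *Let real numbers $\ell(u)$, $\gamma(u,b)$ and a function $\varphi\in C(\Sigma)$ be given. Suppose that, uniformly as $|u|\to\infty$,*
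$$\ell(ua)-\ell(u)=\log S_a(ou)+o(1),\qquad\gamma(u,b)-\ell(u)=\log\hat S_b(ou)+o(1).\tag{7}$$
*Suppose also that for all $a,u,b,x$,*
$$|\gamma(au,b)-\gamma(u,b)-\varphi(aux)|\le C\omega(e^{\ell(u)}).\tag{8}$$
*Then $S$ has a $C^{1,\omega}$ realization with $|I_u|\asymp e^{\ell(u)}$.*

**Proof:** By (7), for long words $u$ we have $\sum_ae^{\ell(ua)}\le(1-c)e^{\ell(u)}$ and
$$e^{\ell(u)}-\sum_ae^{\ell(ua)}=(1+o(1))\sum_be^{\gamma(u,b)}.$$
Summing over all extensions of $u$, the left side telescopes, and
$$\Lambda(u):=\sum_{v,b}e^{\gamma(uv,b)}=(1+o(1))\,e^{\ell(u)}.$$
Give the gap $(u,b)$ the length $e^{\gamma(u,b)}/\Lambda(\emptyset)$, and let $h(x)$ be the total length of the gaps to the left of $x$. This is an embedding onto a null set, with $|I_u|=\Lambda(u)/\Lambda(\emptyset)$. By (7) its scaling function is $S$.

Define $\xi_a(h(x))=e^{\varphi(ax)}$. On a gap $G=G_{u,b}$ extend $\xi_a$ linearly, and add the multiple of a tent function which makes its mean equal to $|G_{au,b}|/|G|$. By (8), this mean and the two end values differ by at most $C\omega(|G|)$. So $\xi_a$ has Lipschitz constant at most $C\omega(|G|)/|G|$ on $G$, and it is positive on all but finitely many gaps. On the exceptional gaps use any positive Lipschitz function with the same end values and mean.

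By concavity of $\omega$, the function $\xi_a$ has modulus $C\omega$ on each closed gap. It has modulus $C\omega$ on the Cantor set by (8), since points separated at the word $u$ are at distance $\asymp|I_u|$. Hence it has modulus $C\omega$ on $[0,1]$.

The map $g_a(t)=\min I_a+\int_0^t\xi_a$ sends each $G_{u,b}$ onto $G_{au,b}$, because the lengths match and the Cantor set is null. Apply Lemma 2. ∎

Assume now (P) and (D), and take $\varphi$ from Lemma 5. Then $\operatorname{osc}_{[u]}\varphi\le C\omega(e^{-c|u|})$. Comparing $x$ with $uuu\dots$ and using (2), we obtain
$$\varphi_u(x)=\log\lambda(u)+O(V(|u|)),\tag{9}$$
and therefore
$$\log\lambda(uv)=\log\lambda(u)+\log\lambda(v)+O(V(|uv|)).\tag{10}$$

*The Dini case.* Here $V$ is bounded. So $\operatorname{osc}_{[u]}\varphi\le C\omega(\lambda(u))$ and $\lambda(uv)\asymp\lambda(u)\lambda(v)$. Comparison with an integral gives
$$\sum_{n\ge0}\omega(\lambda(\theta_{[n]}u))\asymp\Omega(\lambda(u)).\tag{11}$$
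Put $L(u)=\varphi_u(1^\infty)$. Then $L(\theta_{[n]}v)-L(\theta_{[n]})$ converges uniformly to
$$Y(\theta,v)=\varphi_v(1^\infty)+\sum_{j\ge1}\big(\varphi(\theta_{[j]}v1^\infty)-\varphi(\theta_{[j]}1^\infty)\big).$$
Define $Q(\theta,v)=\log|I^\theta_v|-Y(\theta,v)$. It satisfies
$$Q(\theta,vv')=Q(\theta,v)+Q(\theta v,v'),\qquad Q(\dots ppp,\,p)=0,$$
$$|Q(\theta u,v)-Q(\theta'u,v)|\le C\Omega(\lambda(u)).$$
The second identity holds because $L(p^{n+1})-L(p^n)=\varphi_p(p^n1^\infty)\to\log\lambda(p)$. The inequality follows from (11) and (D), since an interval is the union of its gaps and a null set.

We apply Livšic's argument. Choose $x$ containing every word, and put $H(o\,(x|n))=Q(o,x|n)$. The points $o\,(x|n)$ are dense in $\Sigma^*$. If two of them, $\theta$ and $\theta v$, end in the same word $u$, then so does $\dots vvv$. Hence
$$|H(\theta v)-H(\theta)|=|Q(\theta,v)-Q(\dots vvv,\,v)|\le C\Omega(\lambda(u)).$$
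So $H$ extends continuously to $\Sigma^*$, with
$$|H(\theta u)-H(\theta'u)|\le C\Omega(\lambda(u)),\qquad H(\theta a)-H(\theta)=Q(\theta,a).$$

Make the finite words into a metric tree by joining $u$ to $au$ with an edge of length $\omega(\lambda(u))$. Its completion adds the points of $\Sigma^*$. By (11), two such points with longest common ending $u$ are at distance $\asymp\Omega(\lambda(u))$. Thus $H$ is Lipschitz on $\Sigma^*$, and by (D) so is $H+\log\hat S_b$. By McShane's theorem they have Lipschitz extensions $E$ and $E_b$ to the completed tree. Put
$$\ell(u)=L(u)+E(u),\qquad\gamma(u,b)=L(u)+E_b(u).$$
The distance from $u$ to $ou$ tends to zero uniformly, so (7) holds. By (9), $e^{\ell(u)}\asymp\lambda(u)$. Also
$$\gamma(au,b)-\gamma(u,b)=\varphi(au1^\infty)+O(\omega(\lambda(u))),$$
so (8) holds. Lemma 6 finishes this case.

*The non-Dini case.* The series defining $Y$ may now diverge, and we proceed in three steps.

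*Step 1.* We construct numbers $L(u)$ and a function $Y\in C(\Sigma^*)$ such that
$$|L(au)-L(u)-\varphi(aux)|\le C\omega\big(\lambda(u)e^{C_0V(|u|)}\big)\tag{12}$$
for some constant $C_0$, and
$$L(ua)-L(u)=Y(oua)+o(1)\quad\text{uniformly as }|u|\to\infty.\tag{13}$$

Put $\tau=-\log\lambda$, so that $\tau(u)\asymp|u|$. For all $i$ from some $i_0$ on, choose $t_i\ge1$ with $\omega(e^{-t_i})=2^{-i}$, and put $M_i=\lceil V(t_i)\rceil$. Let $N_i(x)$ be the least $n$ with $\tau(x|n)-AV(n)\ge t_i$. Then $N_i$ is nondecreasing in $i$, and $N_i\asymp t_i$. Call a word *$i$-critical* if it has the form $x|n$ with
$$N_i(x)\le n<N_i(x)+M_i.$$

An $i$-critical word $v$ has length at most $Ct_i$. On words of such length the error in (10) is $O(M_i)$. Comparing $v$ with $x|N_i$ and $x|(N_i-1)$ therefore gives
$$\tau(v)=t_i+O(M_i).\tag{14}$$
If $v$ and $v'v$ are both $i$-critical, then (10) and (14) give $\tau(v')=O(M_i)$, and hence $|v'|\le CM_i$. It follows that *each $\theta$ has at most $CM_i$ endings which are $i$-critical.*

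By the choice of $N_i$, the function $x\mapsto\varphi((x|N_i(x))1^\infty)$ is within $C2^{-i}$ of $\varphi$. Taking successive differences, we write $\varphi=\sum_{i\ge i_0}\psi_i$. Here $|\psi_i|\le C2^{-i}$, and $\psi_i$ takes a constant value $\psi_i(v)$ on the cylinder of each $i$-critical word $v$. Define
$$\Phi(v)=\sum_{i:\ v\text{ is }i\text{-critical}}\frac{\psi_i(v)}{M_i},\qquad L(u)=\sum_{1\le j\le j'\le|u|}\Phi(u_j\dots u_{j'}).$$

The difference $L(ua)-L(u)$ is the sum of $\Phi$ over the endings of $ua$. In the series $Y(\theta)=\sum_j\Phi(\theta_{[j]})$, the index $i$ contributes only to terms with $j\le Ct_i$. Its total contribution is at most $C2^{-i}$ in absolute value. So the series converges uniformly, which proves (13).

The difference $L(au)-L(u)$ is the sum of $\Phi$ over the beginnings of $au$. It equals $\sum_iw_i\psi_i(aux)$, where $w_i\in[0,1]$ is the number of $i$-critical beginnings of $au$ divided by $M_i$. Let $i$ be the least index with $w_i<1$. The left side of (12) is then at most $C2^{-i}$.

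For this $i$, the word $au$ is a beginning of an $i$-critical word. So $\tau(au)\le t_i+CM_i$, by (10) and (14). If $\tau(au)>t_i$, then $|au|\ge ct_i$, and so $M_i\le CV(|u|)$. Whether or not this happens, (10) gives $\tau(u)\le t_i+C_0V(|u|)$. Therefore
$$2^{-i}=\omega(e^{-t_i})\le\omega\big(\lambda(u)e^{C_0V(|u|)}\big),$$
which proves (12).

Summing (12) over the endings of a word and using (2) and (9), we also get
$$L(u)=\log\lambda(u)+O(V(|u|)).\tag{15}$$

*Step 2.* By (13) and (15), the sum of $Y$ over the periodic orbit of $p$ is $\lim L(p^n)/n=\log\lambda(p)$. So $Q=s-Y$ has zero periodic sums, and hence zero integral for every invariant measure on $\Sigma^*$. Its Birkhoff averages therefore tend to zero uniformly.

A function differs from each of its Birkhoff averages by a continuous coboundary. So there are locally constant functions $H_j$ with
$$H_j(\theta a)-H_j(\theta)\to Q(\theta a)\quad\text{uniformly}.$$
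Choose also locally constant functions $T_{j,b}$ converging uniformly to $\log\hat S_b$. Take $H_0=T_{0,b}=0$, and interpolate linearly to define $H_y$ and $T_{y,b}$ for real $y\ge0$.

Fix $\beta$ with $\lambda(u)\ge e^{-\beta|u|}$ for all $u$, and put $\eta_n=\omega(e^{-\beta n})$. Then $\eta_n\to0$, but $\sum\eta_n=\infty$. We can thus choose $0=y_0\le y_1\le\dots\to\infty$ growing so slowly that:

- $H_{y_n}$ and $T_{y_n,b}$ depend only on the last $n$ symbols;
- each of them changes by at most $\eta_n$ in the supremum norm when $n$ is replaced by $n+1$.

Indeed, wait at each integer $j$ until $n$ exceeds the depth of the functions with index $j+1$, and then move to $j+1$ at the permitted speed.

For $|u|=n$ put $E(u)=H_{y_n}(ou)$ and $E_b(u)=E(u)+T_{y_n,b}(ou)$. Then
$$|E_b(au)-E_b(u)|\le2\eta_n,\qquad|E(u)|\le CV(n),$$
$$E(ua)-E(u)=Q(oua)+o(1),\qquad E_b(u)-E(u)=\log\hat S_b(ou)+o(1).$$

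*Step 3.* Put $U(n)=1+\sum_{j<n}\eta_j$, so that $U\asymp V$. For a constant $B$ define
$$\ell(u)=L(u)+E(u)+BU(|u|),\qquad\gamma(u,b)=L(u)+E_b(u)+BU(|u|).\tag{16}$$
Condition (7) follows from (13), Step 2 and $\eta_n\to0$. By (15), for all large $B$ we have $e^{\ell(u)}\ge\lambda(u)e^{C_0V(|u|)}$. Then (8) follows from (12) and $\eta_{|u|}\le\omega(\lambda(u))$. Lemma 6 completes the proof of the Main Theorem. ∎

**Proof of Theorem 1:** The potential $\varphi^0$ is uniformly continuous. So there is a modulus with $\operatorname{osc}_{[u]}\varphi^0\le\omega(\lambda(u))$ for all $u$, and after enlarging it we may assume that it is not Dini. Then $\operatorname{osc}_{[u]}\varphi^0\le m_0(u)$, and (P) holds by Lemma 5. Condition (D) is void. ∎

Let $r(S)$ be the supremum of the non-integer $r>1$ for which $S$ has a $C^r$ realization, with $r(S)=1$ if there are none. The next statement answers Sullivan's question by a formula.

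**Corollary 1:** *For $k\ge2$ put*
$$r_k=k+\liminf_{|u|\to\infty}\frac{\log|\delta_k(u)|}{\log\rho(u)},$$
*where the quotient is $+\infty$ if $\delta_k(u)=0$. Then $\min(r_k,k)=\min(r(S),k)$. In particular*
$$r(S)=\lim_{k\to\infty}r_k.$$
*Moreover, $S$ has a $C^\infty$ realization if and only if $r(S)=\infty$, and this holds if and only if every $\delta_k$ is bounded.*

**Proof:** By Lemma 1, for every polynomial $P$ of degree less than $k$,
$$|\delta_k(u)|\le C\rho(u)^{-k}\max_{n-k\le i\le n}|f(z_i)-P(z_i)|.$$
Taking $P$ constant and using (6) gives $r_k\ge1$. Now let $1<r<k$ be a non-integer. If $S$ has a $C^r$ realization, then $f$ is $C^r$ by Lemma 3. Taking a Taylor polynomial for $P$ gives $r_k\ge r$.

Conversely, suppose that $r_k>r$, so that $|\delta_k|\le C\rho^{r-k}$. We descend in the order, as in Marchaud's inequality. If $|\delta_{l+1}|\le C\rho^{r-l-1}$, then (1) gives
$$|\delta_l(ua)-\delta_l(u)|\le C\rho(u)^{r-l}.$$
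When $l>r$, summing over the beginnings of a word gives $|\delta_l|\le C\rho^{r-l}$. When we reach $l=\lfloor r\rfloor$, summing over extensions gives (3) for the order $l$, with $\omega(t)=t^{r-l}$. Lemma 4 then provides a $C^r$ realization.

If $r(S)=\infty$, every $\delta_k$ is bounded by Part A. If every $\delta_k$ is bounded, then (1) gives (3) for all $k$, with $\omega(t)=t$. The model is a perfect set, so the derivatives constructed in Lemma 4 are determined by $f$ and do not depend on $k$. The extension in that lemma can therefore be taken $C^\infty$. ∎

The proof also shows exactly when the scaling function determines the smooth structure. The positive statements below follow the argument of [BF]. For the sharpness of the Dini condition in the related Livšic theorem, see [JZ].

**Corollary 2:** *Suppose that $S$ has a $C^{k,\omega}$ realization. If $k\ge2$, any two such realizations differ by a $C^{k,\omega}$ diffeomorphism. If $k=1$ and $\omega$ is Dini, they differ by a $C^{1,\Omega}$ diffeomorphism. If $k=1$ and $\omega$ is not Dini, there are uncountably many such realizations, no two of which differ by a bi-Lipschitz map.*

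**Proof:** The first two statements follow from Lemma 3. For the third, use two large values $B\ne B'$ in (16). The lengths of corresponding intervals have ratio $\asymp e^{(B-B')U(|u|)}$, and $U$ is unbounded. ∎

**Remark:** We have not treated Zygmund classes or classes beyond $C^\infty$. For the real-analytic case see [PT2].

We close with two examples. The first shows that the word $v$ in Part A must be allowed to be arbitrarily long. Comparing two consecutive levels, as in [PT1], with an error tending to zero does not give $C^k$.

**Example 2:** Let $k\ge2$. Take the shift affine on $I_1,\dots,I_{d-1}$. On $I_d=[t_0,1]$ put
$$f(t_0+t)=\alpha t+\epsilon\,t^k\sin\log\log(e^2/t),$$
where $\epsilon>0$ is small and $\alpha$ makes $f(1)=1$. As $t\to0$,
$$D^kf(t_0+t)=\epsilon\,k!\sin\log\log(e^2/t)+o(1).$$
So $D^{k-1}f$ is Lipschitz. Since $g_1$ is linear, the map $\kappa$ of Lemma 3 is the identity, and this Cantor set is its own model.

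The nodes for a word $u$ stay at distance at least $c\rho(u)$ from $t_0$. The mean value theorem then shows that, for each fixed $v$, the difference $\delta_k(uv)-\delta_k(u)$ tends to zero uniformly as $|u|\to\infty$. However,
$$\delta_k(d\,1^n)=\epsilon\sin(\log n+\mathrm{const})+o(1)$$
does not converge. So this scaling function has no $C^k$ realization.

**Example 3:** Let $d=2$ and $\omega(e^{-t})=1/(t\log^2t)$ for large $t$, so that $\Omega(e^{-t})=1/\log t$. With $n(\theta)$ as in Example 1, put $S_1=\frac13$ and $S_2=\frac13e^{-b_{n(\theta)}}$. Here $b_n=1/\log n$ for $n=4,16,64,\dots$, and $b_n=0$ for all other $n\le\infty$.

The left side of (D) vanishes unless $u=1^n$. In that case only one factor in the gap length depends on $\theta$, and the left side is at most $C\sup_{j\ge n}b_j$. So (D) holds.

For $n=4^i$ take $p=1^n2$ and $p'=1^{n/2}2\,1^{3n/2}2$. Words of length at most $n/2$ have the same frequencies in the two orbits. Hence
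$$W_A(\mu_p,\mu_{p'})\le2\max_{|u|=n/2}m_A(u)\le\frac{C}{n\log^2n}.$$
But $|\chi(p)-\chi(p')|=1/((n+1)\log n)$, so (P) fails.

In the other direction, put $S_a(\theta)=\frac13e^{H(\theta a)-H(\theta)}$, with $H$ continuous and $|H|\le\frac1{10}$. Then $\chi$ is constant, so (P) holds for every modulus. Since $|I_v^\theta|=3^{-|v|}e^{H(\theta v)-H(\theta)}$, condition (D) forces
$$|H(\theta u)-H(\theta'u)|\le C\Omega(3^{-|u|}).$$
For any given Dini modulus, this fails for a suitable $H$.
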